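\documentclass[10pt, reqno]{amsart}

\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\step}[1]{\smallskip\underline{\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of the threshold classification]{A short proof of the threshold classification for the intercritical inhomogeneous NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $H^1(\R^3)$ solutions of
\[
i\partial_t u+\Delta u+|x|^{-b}|u|^2u=0
\]
whose mass-energy equals that of the ground state $Q$. For $0<b<\frac12$, Campos and Murphy constructed two such solutions $Q^\pm$ converging to $e^{it}Q$ and classified the dynamics at this level. With Farah, they later reached $0<b<1$.

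We give a short proof of these results for $0<b<1$. One virial inequality yields both the convergence to the ground state and the existence of $Q^\pm$, and one energy estimate yields their uniqueness. The proof uses no profile decomposition, modulation equations, unstable eigenfunctions, approximate solutions, or invariant manifold theory.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the focusing inhomogeneous nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
\begin{cases} i\partial_t u+\Delta u+|x|^{-b}|u|^2u=0,\\ u(0)=u_0\in H^1(\R^3),\end{cases}
\end{equation}
with $0<b<1$, a model for beam propagation in a non-uniform medium. The flow conserves the mass and the energy,
\[
M(u)=\int|u|^2\,dx,\qquad E(u)=\int\tfrac12|\nabla u|^2-\tfrac14|x|^{-b}|u|^4\,dx.
\]
By the \emph{symmetries} of \eqref{NLS} we mean compositions of phase rotations, time translations, the time reversal $u\mapsto\bar u(-t)$, and the scalings $u\mapsto\lambda^{\frac{2-b}2}u(\lambda^2t,\lambda x)$. The critical Sobolev exponent is $s_c=\frac{1+b}2$. A solution \emph{scatters} as $t\to\pm\infty$ if $e^{-it\Delta}u(t)$ converges in $H^1$ in that limit.

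The \emph{ground state} $Q$ is the positive radial $H^1$ solution of
\begin{equation}\label{Q}
(1-\Delta)Q=|x|^{-b}Q^3.
\end{equation}
It generates the standing wave $e^{it}Q$. When $M^{1-s_c}E^{s_c}$ is smaller at $u_0$ than at $Q$, the dynamics are decided by the quantity
\[
\Gamma(f)=\|f\|_{L^2}^{1-s_c}\|\nabla f\|_{L^2}^{s_c}.
\]
Data with $\Gamma(u_0)<\Gamma(Q)$ scatter \cite{FG,MMZ,CFGM}, and radial or finite-variance data with $\Gamma(u_0)>\Gamma(Q)$ blow up \cite{Farah,Dinh}. Our subject is the borderline case
\begin{equation}\label{threshold}
M(u_0)^{1-s_c}E(u_0)^{s_c}=M(Q)^{1-s_c}E(Q)^{s_c}.
\end{equation}
As in \cite{CM}, such a solution is called \emph{constrained} if $\Gamma(u_0)<\Gamma(Q)$ and \emph{unconstrained} if $\Gamma(u_0)>\Gamma(Q)$.

The study of threshold dynamics began with the work of Duyckaerts and Merle \cite{DM} on the energy-critical NLS. It was carried to the intercritical homogeneous equation by Duyckaerts and Roudenko \cite{DR} and by Campos, Farah, and Roudenko \cite{CFR}. For \eqref{NLS}, Dinh and Keraani \cite{DK} obtained a partial classification, in which the exceptional solutions approach the ground state along a sequence of times. The complete picture consists of the next two theorems. They are due to Campos and Murphy \cite{CM} for $b<\frac12$, and to Campos, Farah, and Murphy \cite{CFM} in general.

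\begin{theorem}[Special solutions]\label{T1} Let $0<b<1$. Equation \eqref{NLS} has two radial solutions $Q^+$ and $Q^-$, with the same mass and energy as $Q$, such that for some $c>0$,
\[
\|Q^\pm(t)-e^{it}Q\|_{H^1}\lesssim e^{-ct}\qtq{for all}t\geq0.
\]
They have the following further properties.
\begin{itemize}
\item[i)] $\|\nabla Q^-(0)\|_{L^2}<\|\nabla Q\|_{L^2}$, the lifespan of $Q^-$ is $\R$, and $Q^-$ scatters as $t\to-\infty$.
\item[ii)] $\|\nabla Q^+(0)\|_{L^2}>\|\nabla Q\|_{L^2}$, the lifespan of $Q^+$ is $(T_-,\infty)$ with $-\infty<T_-<0$, and $xQ^+(t)\in L^2$ for all $t>T_-$.
\end{itemize}
\end{theorem}

\begin{theorem}[Classification]\label{T2} Let $0<b<1$, and let $u$ be the maximal solution of \eqref{NLS} with data obeying \eqref{threshold}.
\begin{itemize}
\item[i)] Suppose $\Gamma(u_0)<\Gamma(Q)$. Unless a symmetry maps $u$ to $Q^-$, it scatters in both time directions.
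\item[ii)] Suppose $\Gamma(u_0)=\Gamma(Q)$. Then a symmetry maps $u$ to $e^{it}Q$.
\item[iii)] Suppose $\Gamma(u_0)>\Gamma(Q)$, and that $u_0$ is radial or $xu_0\in L^2$. Unless a symmetry maps $u$ to $Q^+$, it blows up in finite time in both time directions.
\end{itemize}
\end{theorem}

The proofs in \cite{CM,CFM} follow the scheme of \cite{DM,DR}. A profile decomposition, a stability theorem, and the sub-threshold theory give compactness. Virial estimates and modulation equations then give convergence to $Q$. Next one finds the real eigenvalues of the linearized flow and studies the decay and regularity of its eigenfunctions and resolvent. These are used to build approximate solutions of high order, to solve a fixed point problem from $t=\infty$, and to prove uniqueness by repeatedly improving decay rates. For the NLS with an inverse-square potential, Yang, Zeng, and Zhang \cite{YZZ1,YZZ2} replace the approximate solutions by a stable manifold construction, which again rests on spectral analysis of the linearized flow.

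Our purpose is to give a simpler proof. We call a solution \emph{trapped} if it exists on $[0,\infty)$ and
\begin{equation}\label{trapped}
\sup_{t\geq0}\|u(t)\|_{H^1}<\infty,\qquad\inf_{t\geq0}\int|x|^{-b}|u(t,x)|^4\,dx>0.
\end{equation}
The argument has three steps.

The first step (Sections~\ref{S:virial} and \ref{S:trapped}) shows that trapped threshold solutions converge exponentially to a standing wave, and that the exceptional solutions in Theorem~\ref{T2} are trapped, up to time reversal. The main tool is Lemma~\ref{L:virial}, a localized virial inequality that needs only \eqref{trapped} in place of compactness of the orbit. It joins the treatment of the virial error near $Q$ from \cite{DM,DR} with truncated weights of the kind used in \cite{OT,DoM}. We pair it with a scattering criterion in the style of Tao \cite{Tao}, as was done below the threshold in \cite{DoM,Murphy,CC}. The Lipschitz continuity of the flow does the work of the modulation equations (Lemma~\ref{L:integrable}).

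The second step (Section~\ref{S:existence}) obtains $Q^\pm$ from the same virial inequality. We run explicit data near $Q$ backward until they leave a fixed neighborhood of the ground state, and we take a weak limit. A construction of this type was given by Combet \cite[Section~3]{Combet} for the supercritical gKdV equation.

The third step (Section~\ref{S:uniqueness}) proves uniqueness by estimating the difference of two trapped solutions directly. Energy estimates for a difference, together with Weinstein's identities for the generalized kernel \cite{Weinstein}, are a familiar route to uniqueness; see for example \cite{Martel,RS}. Here they control everything but the negative direction of the linearized energy. We handle that direction by matching the two kinetic energies at one time and then examining the maximum of a single scalar function. We have not seen this argument elsewhere, and it is what makes the unstable eigenfunctions unnecessary.

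Sections~\ref{S:prelim}--\ref{S:distance} are preparatory, and Section~\ref{S:proofs} deduces the theorems. Beyond textbook inequalities, we take from the literature only the Strichartz estimates, the local Cauchy theory with its conservation laws and virial identities, and the facts (Q1)--(Q3) below about the elliptic equation \eqref{Q}. All of these are also used in \cite{CM}.

\section{Preliminaries}\label{S:prelim}

Both $A\lesssim B$ and $A=\mathcal O(B)$ indicate a bound by a constant multiple of $B$. We treat $H^1=H^1(\R^3;\C)$ as a real Hilbert space, with
\[
\langle f,g\rangle=\Re\int f\bar g\,dx\qtq{and}(f,g)_{H^1}=\langle(1-\Delta)f,g\rangle.
\]
The brackets also denote duality pairings. We abbreviate
\[
K(f)=\|\nabla f\|_{L^2}^2,\qquad P(f)=\int|x|^{-b}|f|^4\,dx,\qquad G(f)=|x|^{-b}|f|^2f.
\]
The weight $|x|^{-b}$ tends to zero at infinity and lies in $L^q_{\rm loc}$ for some $q>3$. By Rellich's theorem, it follows that
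\begin{equation}\label{compact}
H^1\hookrightarrow L^p(|x|^{-b}dx)\qtq{is compact for}p=3,4.
\end{equation}
In particular, $f_n\wto f$ in $H^1$ implies $P(f_n)\to P(f)$ and $G(f_n)\to G(f)$ in $H^{-1}$.

\subsection{The ground state} Linearizing \eqref{Q} gives the symmetric, real-linear operator $L:H^1\to H^{-1}$,
\[
Lg=(1-\Delta)g-|x|^{-b}Q^2(3\Re g+i\Im g).
\]
We use three known facts.

\begin{itemize}
\item[(Q1)] The positive radial $H^1$ solution of \eqref{Q} is unique \cite{Yanagida}. Both $Q$ and $\nabla Q$ are bounded and decay exponentially \cite{GS}. The Pohozaev identities (see \cite{Farah}) give
\begin{equation}\label{poho}
M(Q)=\tfrac{1-b}4P(Q),\qquad K(Q)=\tfrac{3+b}4P(Q).
\end{equation}
\item[(Q2)] The sharp Gagliardo--Nirenberg inequality \cite{Farah} states that
\begin{equation}\label{GN}
\frac{P(f)}{P(Q)}\leq\biggl[\frac{M(f)}{M(Q)}\biggr]^{\frac{1-b}2}\biggl[\frac{K(f)}{K(Q)}\biggr]^{\frac{3+b}2}\qtq{for}f\in H^1.
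\end{equation}
By the usual rearrangement argument and the uniqueness of $Q$, equality holds only for $f=zQ(\lambda\,\cdot)$ with $z\in\C$ and $\lambda>0$.
\item[(Q3)] The kernel of $L$ is the real span of $iQ$ \cite[Lemma~2.1 and Proposition~5]{dBF}.
\end{itemize}

By (Q1) and \eqref{Q}, the functions $Q$ and $x_jQ$ belong to $H^2$. Hence $Q\in W^{1,6}$, and $\Lambda Q:=\frac{2-b}2Q+x\cdot\nabla Q\in H^1$. We have
\begin{equation}\label{identities}
LQ=-2(1-\Delta)Q,\qquad L\Lambda Q=-2Q,\qquad\langle Q,\Lambda Q\rangle=-s_cM(Q)\neq0.
\end{equation}
The middle identity is the derivative at $\lambda=1$ of the equation $(\lambda^2-\Delta)Q_\lambda=G(Q_\lambda)$, where $Q_\lambda=\lambda^{\frac{2-b}2}Q(\lambda\,\cdot)$.

\subsection{Local theory} On a slab $I\times\R^3$ we use the norms
\[
\|u\|_{Z(I)}=\|u\|_{L_t^\infty H_x^1\cap L_t^2W_x^{1,6}},\quad\|u\|_{S(I)}=\||x|^{-\frac b2}u\|_{L_t^4L_x^6},\quad\|u\|_{N(I)}=\|u\|_{L_t^2W_x^{1,6/5}}.
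\]
The Strichartz estimates \cite{KT} read
\begin{equation}\label{strichartz}
\|u\|_{Z(I)}\lesssim\|u(s)\|_{H^1}+\|(i\partial_t+\Delta)u\|_{N(I)}\qtq{for any}s\in I.
\end{equation}
The product rule, H\"older's inequality, and Hardy's inequality $\||x|^{-1}f\|_{L^2}\lesssim\|\nabla f\|_{L^2}$ give (cf.\ \cite{Murphy,CFM})
\begin{equation}\label{trilinear}
\||x|^{-b}u_1u_2u_3\|_{N(I)}\lesssim\sum_{\{j,k,l\}=\{1,2,3\}}\|u_j\|_{L_t^\infty H_x^1}\|u_k\|_{S(I)}\|u_l\|_{S(I)}.
\end{equation}
Next, by H\"older's inequality and Sobolev embedding,
\[
\||x|^{-\frac b2}f\|_{L^6}\lesssim\|f\|_{L^6}+\|f\|_{L^{\frac{12}{1-b}}}\lesssim\|f\|_{W^{1,r}}\qtq{for}r\in\{3,\tfrac{12}{5-b}\}.
\]
By interpolation, $Z(I)$ controls $L_t^qW_x^{1,r}$ for $(q,r)=(4,3)$ and $(\frac8{1+b},\frac{12}{5-b})$. Therefore
\begin{equation}\label{SZ}
\|u\|_{S(I)}\lesssim\min\{1,|I|^{\gamma}\}\|u\|_{Z(I)},\qquad\gamma=\tfrac{1-b}8.
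\end{equation}

A \emph{solution} is a function in $C_tH_x^1$ that satisfies the Duhamel formula and has finite $Z$-norm on compact intervals. Each $u_0\in H^1$ generates a unique maximal solution. It conserves $M$ and $E$, and it continues as long as its $H^1$-norm stays bounded. Radial symmetry and finite variance persist in time. See \cite{GS,Farah,DK}. We need two standard continuity properties of the flow.

\begin{lemma}\label{L:flow}\leavevmode
\begin{itemize}
\item[(a)] For each $B>0$ there is $\tau(B)>0$ such that any solutions $u,v$ with $\|u(t)\|_{H^1}$, $\|v(t)\|_{H^1}\leq B$ exist on $I=[t,t+\tau(B)]$ and obey
\[
\|u-v\|_{Z(I)}\lesssim\min_{s\in I}\|u(s)-v(s)\|_{H^1}.
\]
\item[(b)] Let $u_n$ be solutions on a compact interval $I\ni0$, bounded in $L^\infty(I;H^1)$, with $u_n(0)\wto f$. Then the solution $u$ with $u(0)=f$ exists on $I$, and $u_n(t)\wto u(t)$ for each $t\in I$.
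\end{itemize}
\end{lemma}

\begin{proof} (a) If $\tau^{2\gamma}B^2$ is small, then \eqref{strichartz}--\eqref{SZ} make the Duhamel map a contraction on a ball of radius $\mathcal O(B)$ in $Z(I)$. For any $s\in I$, the same estimates give
\[
\|u-v\|_{Z(I)}\lesssim\|u(s)-v(s)\|_{H^1}+\tau^{2\gamma}B^2\|u-v\|_{Z(I)},
\]
and we absorb the last term.

(b) The $u_n$ are bounded in $Z(I)$ by (a), and $\partial_tu_n$ is bounded in $L_t^\infty H_x^{-1}$ by the equation. By Arzel\`a--Ascoli, any subsequence has a further subsequence along which $u_n(t)\wto\tilde u(t)$ in $H^1$ for all $t\in I$, with $\tilde u\in Z(I)$. By \eqref{compact} we may pass to the limit in the Duhamel formula. As $G(\tilde u)\in N(I)$, this formula shows that $\tilde u\in C_tH_x^1$. Thus $\tilde u=u$ by uniqueness.
\end{proof}

From now on we fix $\tau=\tau(\|Q\|_{H^1}+1)$ and write $I_t=[t,t+\tau]$.

\section{Coercivity of the linearized operator}\label{S:coercive}

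Besides \eqref{identities}, all that we need to know about $L$ is the following estimate of Weinstein type \cite{Weinstein}. We will apply it with two different functionals $\ell$.

\begin{proposition}\label{P:coercive} Let $\ell:H^1\to\R$ be bounded and real-linear, with $\ell(iQ)\neq0$. Then
\[
\|g\|_{H^1}^2\lesssim|\langle Lg,g\rangle|+(g,Q)_{H^1}^2+\ell(g)^2\qtq{for all}g\in H^1.
\]
\end{proposition}

\begin{proof} By \eqref{GN}, \eqref{poho}, and the weighted arithmetic-geometric mean inequality,
\[
P(Q)P(f)\leq\|f\|_{H^1}^4,\qtq{with}\|Q\|_{H^1}^2=P(Q).
\]
Take $f=Q+sg$ with $g$ in the hyperplane $H=\{g:(g,Q)_{H^1}=0\}$. By \eqref{Q}, neither side has a term linear in $s$. Comparing the coefficients of $s^2$, we find
\begin{equation}\label{second}
\int|x|^{-b}Q^2\bigl[3(\Re g)^2+(\Im g)^2\bigr]\,dx\leq\|g\|_{H^1}^2.
\end{equation}
That is, $\langle Lg,g\rangle\geq0$ on $H$.

If the proposition fails, there are unit vectors $g_n\wto g$ with $\langle Lg_n,g_n\rangle\to0$, $g\in H$, and $\ell(g)=0$. The integral in \eqref{second} is weakly continuous by \eqref{compact}, so it equals $1$ at $g$. Hence $g\neq0$ and $\langle Lg,g\rangle\leq0$. Thus $g$ minimizes the quadratic form on $H$, and so $Lg$ annihilates $H$. Also $\langle Lg,Q\rangle=-2(g,Q)_{H^1}=0$. Therefore $Lg=0$, and (Q3) together with $\ell(g)=0$ gives the contradiction $g=0$.
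\end{proof}

\section{Distance to the ground state}\label{S:distance}

This section contains our substitute for modulation analysis. We set
\[
\delta(f)=K(f)-K(Q),\qquad d(f)=\min_{\theta\in\R}\|f-e^{i\theta}Q\|_{H^1}.
\]
Note that $\delta$ carries a sign. We work on the sets
\[
\Sigma=\{f\in H^1:M(f)=M(Q),\ E(f)=E(Q)\},\qquad\Sigma^\pm=\{f\in\Sigma:\pm\delta(f)>0\}.
\]
The energy constraint says that
\begin{equation}\label{Pdelta}
P(f)=P(Q)+2\delta(f)\qtq{for}f\in\Sigma.
\end{equation}

\begin{proposition}\label{P:distance} We have $d(f)\lesssim|\delta(f)|$ for all $f\in\Sigma$.
\end{proposition}

\begin{proof} Since $d\lesssim1+|\delta|$ on $\Sigma$, a failure of the estimate would produce $f_n\in\Sigma$ with $\delta(f_n)\to0$ and $d(f_n)>n|\delta(f_n)|$. We may assume that $f_n\wto f$. Then $P(f)=P(Q)$ by \eqref{Pdelta}, while $M(f)\leq M(Q)$ and $K(f)\leq K(Q)$. By (Q2), both inequalities are equalities and $f=e^{i\theta}Q$. In particular the convergence is strong, and $d(f_n)\to0$.

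After a phase rotation, $f_n=Q+g_n$ with $\|g_n\|_{H^1}=d(f_n)$. Minimality in $\theta$ gives $(g_n,iQ)_{H^1}=0$. Expanding $E+\frac12M$ and $\|\cdot\|_{H^1}^2$ about $Q$, we obtain
\[
0=\tfrac12\langle Lg_n,g_n\rangle+\mathcal O(\|g_n\|_{H^1}^3),\qquad\delta(f_n)=2(g_n,Q)_{H^1}+\|g_n\|_{H^1}^2.
\]
Proposition~\ref{P:coercive} with $\ell=(\,\cdot\,,iQ)_{H^1}$ now gives $d(f_n)^2\lesssim d(f_n)^3+\delta(f_n)^2$, which is a contradiction for large $n$.
\end{proof}

Thus a solution in $\Sigma$ for which $\delta$ vanishes at some time is a standing wave $e^{i(t+\theta)}Q$. It follows that $\Sigma^+$ and $\Sigma^-$ are invariant under the flow. In particular, solutions in $\Sigma^-$ are global and bounded in $H^1$.

The next lemma turns integrated bounds on $d$ into convergence.

\begin{lemma}\label{L:integrable} Let $u$ be a solution on $[0,\infty)$ with $\int_0^\infty d(u(t))\,dt<\infty$. Then for some $\theta\in\R$ and all large $t$,
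\[
\|u(t)-e^{i(t+\theta)}Q\|_{H^1}\lesssim\int_t^\infty d(u(s))\,ds.
\]
\end{lemma}

\begin{proof} Put $U(t)=e^{-it}u(t)$, and suppose that $d(u(t))\leq1$. Choose $s\in I_t$ and $\beta\in\R$ minimizing $\|U(s)-e^{i\beta}Q\|_{H^1}$. Lemma~\ref{L:flow}(a), applied to $u$ and the standing wave with phase $\beta$, gives $\sup_{I_t}\|U-e^{i\beta}Q\|_{H^1}\lesssim\min_{I_t}d(u)$. Hence
\begin{equation}\label{oscillation}
d(u(t))+\sup_{t'\in I_t}\|U(t')-U(t)\|_{H^1}\lesssim\int_{I_t}d(u(s))\,ds.
\end{equation}
This excludes $d(u(t))=1$ for large $t$. Being continuous and integrable, $d(u(t))$ is therefore less than $1$ for all large $t$. Summing \eqref{oscillation} over consecutive intervals, we see that $U(t)$ converges in $H^1$ at the stated rate. Since $d$ vanishes at the limit, the limit has the form $e^{i\theta}Q$.
\end{proof}

\section{Trapped solutions converge to the ground state}\label{S:virial}

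Recall the definition \eqref{trapped}. In this section we prove the following.

\begin{proposition}\label{P:converge} Let $u$ be a trapped solution in $\Sigma^+$ or $\Sigma^-$.
\begin{itemize}
\item[(a)] There are $\theta\in\R$ and $c>0$ such that $\|u(t)-e^{i(t+\theta)}Q\|_{H^1}\lesssim e^{-ct}$ for $t\geq0$.
\item[(b)] The time reversal $\bar u(-t)$ is not trapped.
\item[(c)] If $u$ lies in $\Sigma^+$, then $xu(0)\in L^2$.
\end{itemize}
\end{proposition}

\subsection{A virial inequality} Fix a smooth nonincreasing function $\chi$ on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define radial weights $\phi^\pm$ by $\phi^\pm(0)=0$ and
\[
\partial_r\phi^+=2r\chi(r),\qquad\partial_r\phi^-=2\int_0^r\chi(s)\,ds.
\]
Both equal $|x|^2$ for $|x|\leq1$, lie between $0$ and $|x|^2$, and have bounded derivatives of every positive order. Moreover,
\begin{equation}\label{hessian}
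\phi^+\text{ is bounded},\qquad\nabla^2\phi^+\leq2\,\mathrm{Id},\qquad\nabla^2\phi^-\geq0.
\end{equation}
When working in $\Sigma^\pm$, we set $\phi_R=R^2\phi^\pm(x/R)$ for $1\leq R<\infty$, and $\phi_\infty=|x|^2$. Let
\begin{align*}
A_R(f)&=2\Im\int\bar f\,\nabla f\cdot\nabla\phi_R\,dx,\\
F_R(f)&=\int4\nabla\bar f\cdot(\nabla^2\phi_R)\nabla f-|f|^2\Delta^2\phi_R-\Bigl[\Delta\phi_R+b\,\frac{x\cdot\nabla\phi_R}{|x|^2}\Bigr]|x|^{-b}|f|^4\,dx.
\end{align*}
The virial identities (see e.g.\ \cite{Dinh,Murphy}) state that solutions obey
\begin{equation}\label{virial}
\tfrac d{dt}\int\phi_R|u|^2\,dx=A_R(u),\qquad\tfrac d{dt}A_R(u)=F_R(u).
\end{equation}
Both hold if $xu_0\in L^2$. For general $H^1$ data, the first holds when $\phi_R$ is bounded and the second holds when $R<\infty$.

Applying \eqref{virial} to $e^{it}Q$ shows that $F_R(Q)=0$ for all $R\leq\infty$. Since $F_\infty=8K-(6+2b)P$, we deduce from \eqref{Pdelta} that
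\begin{equation}\label{Finfty}
F_\infty(f)=-4(1+b)\delta(f)\qtq{for}f\in\Sigma.
\end{equation}
If $f=Q+g$, then $\Im(\bar f\nabla f)=\Im(\bar f\nabla g+\bar g\nabla Q)$. Hence Cauchy--Schwarz, phase invariance, and Proposition~\ref{P:distance} give
\begin{equation}\label{Abound}
|A_R(f)|\lesssim R\,d(f)\lesssim R\,|\delta(f)|\qtq{for}f\in\Sigma.
\end{equation}

The point of the next lemma is that the sign in \eqref{Finfty} survives truncation at a fixed radius, on sets that need not be compact.

\begin{lemma}[Virial inequality]\label{L:virial} Let $\mathcal K$ be a bounded subset of $\Sigma^\pm$ with $\inf_{\mathcal K}P>0$, or the set of all radial functions in $\Sigma^+$. There is $c>0$ such that for all sufficiently large $R$,
\[
\pm F_R(f)\leq-c\,|\delta(f)|\qtq{for all}f\in\mathcal K.
\]
\end{lemma}

\begin{proof} Otherwise there are $R_n\to\infty$ and $f_n\in\mathcal K$ such that, with $\delta_n=\delta(f_n)$,
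\begin{equation}\label{bad}
F_{R_n}(f_n)/\delta_n>-\tfrac1n.
\end{equation}
The difference $D_R=F_R-F_\infty$ vanishes at $Q$ and has the form
\begin{equation}\label{DR}
D_R(f)=\int_{|x|>R}4\nabla\bar f\cdot(\nabla^2\phi_R-2\,\mathrm{Id})\nabla f+\mathcal O(R^{-2})|f|^2+\mathcal O(R^{-b})|f|^4\,dx,
\end{equation}
with coefficients independent of $f$. Along a subsequence, one of three cases occurs.

\textbf{Case 1: $\delta_n\to0$.} After a phase rotation, Proposition~\ref{P:distance} lets us write $f_n=Q+g_n$ with $\|g_n\|_{H^1}\lesssim|\delta_n|$. Subtracting $D_{R_n}(Q)=0$ in \eqref{DR}, we get
\[
|D_{R_n}(f_n)|\lesssim\bigl\{\|\nabla Q\|_{L^2(|x|>R_n)}+\|g_n\|_{H^1}+R_n^{-b}\bigr\}\|g_n\|_{H^1}=o(|\delta_n|).
\]
In view of \eqref{Finfty}, this contradicts \eqref{bad}.

\textbf{Case 2: $\inf\delta_n>0$.} We have
\[
\int_{|x|>1}|f_n|^4\,dx\lesssim1+\delta_n\lesssim\delta_n,
\]
either by boundedness or by the radial estimate $\||x|f\|_{L^\infty}^2\lesssim\|f\|_{L^2}\|\nabla f\|_{L^2}$. The gradient term in \eqref{DR} is nonpositive by \eqref{hessian}. Thus $D_{R_n}(f_n)\leq CR_n^{-b}\delta_n$, and again \eqref{Finfty} contradicts \eqref{bad}.

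\textbf{Case 3: $\sup\delta_n<0$.} Now $f_n$ is bounded, and we may assume that $f_n\wto f$. By \eqref{bad} and the convexity of $\phi^-$,
\[
\tfrac1n|\delta_n|>F_{R_n}(f_n)\geq8\int_{|x|\leq R_n}|\nabla f_n|^2\,dx-(6+2b)P(f_n)-CR_n^{-b}.
\]
Weak lower semicontinuity and \eqref{compact} yield $F_\infty(f)\leq0$. On the other hand, $\rho:=P(f)/P(Q)$ lies in $(0,1)$, by the hypothesis on $\mathcal K$ and \eqref{Pdelta}. As $M(f)\leq M(Q)$, it follows from \eqref{poho} and \eqref{GN} that
\[
F_\infty(f)=8[K(f)-\rho K(Q)]\geq8K(Q)\bigl[\rho^{\frac2{3+b}}-\rho\bigr]>0.
\]
This is a contradiction.
\end{proof}

\subsection{Exponential convergence} The proposition now reduces to a scalar differential inequality.

\begin{proof}[Proof of Proposition~\ref{P:converge}] Let $u$ lie in $\Sigma^\pm$. We apply Lemma~\ref{L:virial} to $\mathcal K=\{u(t):t\geq0\}$ and take any sufficiently large $R$. By \eqref{virial} and \eqref{Abound}, the function $J(t)=\pm A_R(u(t))$ is bounded and satisfies
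\[
J'\leq-c\,|\delta(u)|\leq-c_R|J|\qtq{on}[0,\infty)
\]
for some $c_R>0$. In particular $J$ is strictly decreasing. If $J$ were ever nonpositive, it would become negative and then tend to $-\infty$. Therefore
\begin{equation}\label{sign}
\pm A_R(u(t))>0\qtq{for all}t\geq0\text{ and all large }R.
\end{equation}
Integrating the two differential inequalities, we get
\[
c\int_t^\infty|\delta(u(s))|\,ds\leq J(t)\leq J(0)e^{-c_Rt}.
\]
Part (a) follows from Proposition~\ref{P:distance} and Lemma~\ref{L:integrable}.

Since $A_R(\bar f)=-A_R(f)$, the sign condition \eqref{sign} cannot hold at $t=0$ for both $u$ and its time reversal. This proves (b).

For (c) we argue as in \cite{DR,CM}. In $\Sigma^+$ the weight $\phi_R$ is bounded, and $\int\phi_R|u|^2\,dx$ increases by \eqref{sign}. Using (a), we find
\[
\int_{|x|\leq R}|x|^2|u(0)|^2\,dx\leq\lim_{t\to\infty}\int\phi_R|u(t)|^2\,dx\leq\int|x|^2Q^2\,dx,
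\]
and we let $R\to\infty$.
\end{proof}

\section{Exceptional solutions are trapped}\label{S:trapped}

Here we show that Proposition~\ref{P:converge} applies to the solutions in Theorem~\ref{T2} that do not scatter, or do not blow up, forward in time.

\subsection{Constrained solutions} The following is a form of the scattering criterion in \cite{Murphy,CC}, which goes back to \cite{Tao}. Lemma~\ref{L:flow}(b) permits a brief proof.

\begin{proposition}\label{P:scatter} A solution in $\Sigma^-$ is either trapped or scatters as $t\to\infty$.
\end{proposition}

\begin{proof} Such a solution $u$ is global and bounded in $H^1$, and $P(u(t))$ is continuous and positive. If $u$ is not trapped, then $P(u(t_n))\to0$ for some $t_n\to\infty$, and so $u(t_n)\wto0$ by \eqref{compact}. Lemma~\ref{L:flow}(b) gives $u(t_n-s)\wto0$ for each $s\geq0$. By \eqref{compact} again, the functions
\[
m_n(s)=\|G(u(t_n-s))\|_{L^1},\qquad0\leq s\leq t_n,
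\]
are uniformly bounded and tend to zero pointwise.

We claim that
\begin{equation}\label{small}
\eta_n:=\|e^{it\Delta}u(t_n)\|_{S([0,\infty))}\to0.
\end{equation}
By the Duhamel formula,
\[
e^{it\Delta}u(t_n)=e^{i(t+t_n)\Delta}u_0+h_n(t),\qquad h_n(t)=i\int_0^{t_n}e^{i(t+s)\Delta}G(u(t_n-s))\,ds.
\]
The first term tends to zero in $S([0,\infty))$, because $e^{it\Delta}u_0\in S(\R)$. For $t>0$, the dispersive estimate gives
\[
\|h_n(t)\|_{L^\infty}\lesssim\int_0^{t_n}(t+s)^{-\frac32}m_n(s)\,ds\lesssim t^{-\frac12}.
\]
Fix $\sigma>0$. Dominated convergence, first in $s$ and then in $t$, shows that $h_n\to0$ in $L_t^4L_x^\infty$ on $[\sigma,\infty)$. As a difference of two free waves, $h_n$ is bounded in $Z(\R)$, and hence in $L_t^4L_x^3$. By interpolation, $h_n\to0$ in $L_t^4L_x^6$ on $[\sigma,\infty)$ as well. Since $|x|^{-b/2}\in L^6+L^\infty$, we obtain $\|h_n\|_{S([\sigma,\infty))}\to0$. Finally, $\|h_n\|_{S([0,\sigma])}\lesssim\sigma^\gamma$ by \eqref{SZ}. Letting $\sigma\to0$ proves \eqref{small}.

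By \eqref{strichartz}--\eqref{SZ}, we have
\[
\|u\|_{S([t_n,T])}\leq\eta_n+C\|u\|_{S([t_n,T])}^2\qtq{for all}T\geq t_n,
\]
with $C$ independent of $n$ and $T$. For large $n$, continuity in $T$ gives $u\in S([t_n,\infty))$. Then $G(u)\in N([t_n,\infty))$ by \eqref{trilinear}, and \eqref{strichartz} shows that $e^{-it\Delta}u(t)$ is Cauchy in $H^1$ as $t\to\infty$.
\end{proof}

\subsection{Unconstrained solutions} In $\Sigma^+$ we use Glassey's concavity argument \cite{Glassey}.

\begin{proposition}\label{P:blowup} Let $u$ be a solution in $\Sigma^+$ that exists on $[0,\infty)$. If $u_0$ is radial or $xu_0\in L^2$, then $u$ is trapped.
\end{proposition}

\begin{proof} Let $V(t)=\int\phi_R|u(t)|^2\,dx$, where $R$ is large in the radial case and $R=\infty$ in the finite-variance case. By Lemma~\ref{L:virial} or \eqref{Finfty}, respectively, $V''\leq-c\,\delta(u)<0$. A nonnegative concave function on $[0,\infty)$ is nondecreasing, so
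\[
c\int_0^T\delta(u(t))\,dt\leq V'(0)-V'(T)\leq V'(0)\qtq{for all}T>0.
\]
By Proposition~\ref{P:distance} and Lemma~\ref{L:integrable}, $u$ is bounded in $H^1$ on $[0,\infty)$. Moreover $P(u)>P(Q)$ by \eqref{Pdelta}.
\end{proof}

\section{Construction of trapped solutions}\label{S:existence}

In this section, a second application of Lemma~\ref{L:virial} produces the special solutions.

\begin{proposition}\label{P:existence} Each of $\Sigma^+$ and $\Sigma^-$ contains a radial trapped solution.
\end{proposition}

\begin{proof} Fix a sign $\pm$. Let $\delta_0=\frac14P(Q)$ and $\mathcal K=\{f\in\Sigma^\pm:|\delta(f)|\leq\delta_0\}$. This set is bounded, and $P\geq\frac12P(Q)$ on it by \eqref{Pdelta}. Thus Lemma~\ref{L:virial} applies to $\mathcal K$.

\step{Step 1. Data near the ground state.}

We dilate $Q$ and multiply by a quadratic phase (cf.\ \cite{DR2}), setting
\[
f(x)=e^{i\mu|x|^2}\lambda^{\frac32}Q(\lambda x).
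\]
Then $M(f)=M(Q)$ and $P(f)=\lambda^{3+b}P(Q)$, and by \eqref{poho},
\[
E(f)=\bigl[\tfrac12\lambda^2-\tfrac1{3+b}\lambda^{3+b}\bigr]K(Q)+2\mu^2\lambda^{-2}\|xQ\|_{L^2}^2.
\]
The first term has its strict maximum, $E(Q)$, at $\lambda=1$. So for each $\lambda\neq1$ there is $\mu$ with $\pm\mu>0$ and $E(f)=E(Q)$. Taking $\lambda_n\to1$ with $\pm(\lambda_n-1)>0$ and recalling \eqref{Pdelta}, we obtain radial $f_n\in\Sigma^\pm$ with $\delta(f_n)\to0$ and $|\delta(f_n)|<\delta_0$. For every $R$,
\begin{equation}\label{incoming}
\pm A_R(f_n)=4|\mu_n|\int|f_n|^2\,x\cdot\nabla\phi_R\,dx>0.
\end{equation}

\step{Step 2. Exit times.}

Let $v_n$ be the solution with $v_n(0)=f_n$. It continues backward as long as it stays in $\mathcal K$. If it stayed there for all $t\leq0$, then $\bar v_n(-t)$ would be trapped, and \eqref{sign} would contradict \eqref{incoming}. Hence there is $T_n>0$ such that $u_n(t):=v_n(t-T_n)$ satisfies
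\[
\delta(u_n(0))=\pm\delta_0,\qquad u_n(t)\in\mathcal K\text{ for }0\leq t\leq T_n,\qquad u_n(T_n)=f_n.
\]
We have $T_n\to\infty$. Indeed, $d(f_n)\to0$ by Proposition~\ref{P:distance}, so along a subsequence with $T_n$ bounded, finitely many applications of Lemma~\ref{L:flow}(a) would force $d(u_n(0))\to0$. Moreover, with a fixed large $R$, Proposition~\ref{P:distance} and Lemma~\ref{L:virial} give
\begin{equation}\label{uniform}
\int_0^{T_n}d(u_n(t))\,dt\lesssim\int_0^{T_n}|\delta(u_n(t))|\,dt\lesssim\sup_{\mathcal K}|A_R|<\infty,
\end{equation}
uniformly in $n$.

\step{Step 3. The weak limit.}

Pass to a subsequence along which $u_n(0)$ converges weakly. By Lemma~\ref{L:flow}(b), there is a solution $u$ on $[0,\infty)$ with $u_n(t)\wto u(t)$ for each $t\geq0$. It is radial and bounded in $H^1$. The weak continuity of $P$ gives
\[
P(u(0))=P(Q)\pm2\delta_0\qtq{and}P(u(t))\geq\tfrac12P(Q)\text{ for }t\geq0.
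\]
In particular $u$ is trapped. Since $d$ is weakly lower semicontinuous, \eqref{uniform} and Fatou's lemma show that $d(u(t))$ is integrable. Thus $d(u(t))\to0$ along a sequence of times, and the conservation laws place $u$ in $\Sigma$. Now \eqref{Pdelta} gives $\delta(u(0))=\pm\delta_0$, so $u$ lies in $\Sigma^\pm$.
\end{proof}

\section{Uniqueness for trapped solutions}\label{S:uniqueness}

We next show that there is only one trapped orbit on each side of the ground state, modulo phase.

\begin{proposition}\label{P:uniqueness} Let $u$ and $v$ be trapped solutions, both in $\Sigma^+$ or both in $\Sigma^-$. Then $u(t)=e^{i\theta}v(t+T)$ for some $\theta,T\in\R$.
\end{proposition}

\begin{proof} By Proposition~\ref{P:converge}(a), after phase rotations we have
\[
u=e^{it}(Q+g),\quad v=e^{it}(Q+h),\qtq{with}\|g(t)\|_{H^1}+\|h(t)\|_{H^1}\lesssim e^{-ct}.
\]
Both $g$ and $h$ solve the autonomous equation
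\[
i\partial_tg=Lg-\mathcal R(g),\qquad\mathcal R(g)=|x|^{-b}\bigl(2Q|g|^2+Qg^2+|g|^2g\bigr).
\]
Translating $g$ in time amounts to a time translation and a phase rotation of $u$, and likewise for $h$ and $v$.

\step{Step 1. Matching the kinetic energies.}

Let $0<\eps<1$ be chosen at the end. From here on, implicit constants depend only on $b$ and $c$. The continuous functions $\delta(u(t))$ and $\delta(v(t))$ have the same strict sign and tend to zero. Hence there are arbitrarily large $t_1,t_2$ with $\delta(u(t_1))=\delta(v(t_2))$. Translating $g$ by $t_1$ and $h$ by $t_2$, we may assume that
\begin{gather}
\|g(t)\|_{H^1}+\|h(t)\|_{H^1}\leq\eps^2e^{-ct}\qtq{for}t\geq0,\label{gh}\\
\|Q+g(0)\|_{H^1}=\|Q+h(0)\|_{H^1}.\label{match}
\end{gather}
Set
\[
w=g-h\qtq{and}W=\sup_{t\geq0}\|w(t)\|_{H^1}.
\]
We will prove that $W\lesssim\eps W$. For small $\eps$ this gives $w=0$, and hence the proposition.

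The equality of the masses reads $\langle w,2Q+g+h\rangle=0$ for all $t$. Similarly, \eqref{match} reads $(w,2Q+g+h)_{H^1}=0$ at $t=0$. By \eqref{gh}, therefore,
\begin{equation}\label{orth}
|\langle w(t),Q\rangle|\leq\eps^2e^{-ct}W\qtq{and}|(w(0),Q)_{H^1}|\leq\eps^2W.
\end{equation}

\step{Step 2. The equation for the difference.}

With $r=\mathcal R(g)-\mathcal R(h)$, we have
\begin{equation}\label{weq}
i\partial_tw=Lw-r=(1-\Delta)w-[G(Q+g)-G(Q+h)].
\end{equation}
Up to complex conjugates, $r$ is a sum of terms $|x|^{-b}f_1f_2w$ with $f_1\in\{Q,g,h\}$ and $f_2\in\{g,h\}$. Lemma~\ref{L:flow}(a), applied to the pairs among $u$, $v$, and $e^{it}Q$, gives
\[
\|g\|_{Z(I_t)}+\|h\|_{Z(I_t)}\lesssim\eps^2e^{-ct},\qquad\|w\|_{Z(I_t)}\lesssim W.
\]
Also $\|Q\|_{Z(I_t)}\lesssim1$. Using H\"older's inequality in $L^4(|x|^{-b}dx)$ for the first term, and \eqref{trilinear}--\eqref{SZ} for the second, we find
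\begin{equation}\label{rbound}
\|r(t)\|_{H^{-1}}+\|r\|_{N(I_t)}\lesssim\eps^2e^{-ct}W.
\end{equation}
In the same way, $\|G(Q+g)-G(Q+h)\|_{N(I_t)}\lesssim W$. Since $W^{1,6/5}\subset L^2\subset W^{-1,6}=(W^{1,6/5})^*$, the second form of \eqref{weq} yields
\begin{equation}\label{wt}
\|\partial_tw\|_{L^2(I_t;W^{-1,6})}\lesssim W.
\end{equation}

\step{Step 3. Two almost conserved quantities.}

The first is the linearized energy. We have
\[
\tfrac d{dt}\langle Lw,w\rangle=2\langle i\partial_tw+r,\partial_tw\rangle=2\langle r,\partial_tw\rangle.
\]
To justify the equality of the outer terms, mollify $w$ and $r$ in time. This preserves the equation $i\partial_tw=Lw-r$ and puts $w$ in $C_t^1H_x^1$, where the computation is valid. The integrated identity then passes to the limit by \eqref{rbound}, \eqref{wt}, and the continuity of $w$ in $H^1$. As $w(t)\to0$ in $H^1$, we may integrate from infinity to obtain
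\[
|\langle Lw(t),w(t)\rangle|\lesssim\sum_{j\geq0}\eps^2e^{-c(t+j\tau)}W^2\lesssim\eps^2W^2.
\]

The second is $\ell(w):=\langle iw,\Lambda Q\rangle$. By \eqref{weq}, \eqref{identities}, \eqref{orth}, and \eqref{rbound},
\[
\tfrac d{dt}\ell(w)=-2\langle w,Q\rangle-\langle r,\Lambda Q\rangle=\mathcal O(\eps^2e^{-ct}W).
\]
Integrating from infinity again gives $|\ell(w(t))|\lesssim\eps^2W$.

By \eqref{identities} we have $\ell(iQ)\neq0$. Thus Proposition~\ref{P:coercive} shows that
\begin{equation}\label{onedirection}
\|w(t)\|_{H^1}\lesssim|(w(t),Q)_{H^1}|+\eps W\qtq{for all}t\geq0.
\end{equation}
In particular, \eqref{orth} gives
\begin{equation}\label{initial}
\|w(0)\|_{H^1}\lesssim\eps W.
\end{equation}

\step{Step 4. The remaining direction.}

The inner product in \eqref{onedirection} is essentially a time derivative. Indeed, the function $a(t)=\langle iw(t),Q\rangle$ is $C^1$, and by \eqref{weq} and \eqref{identities},
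\[
a'=-2(w,Q)_{H^1}-\langle r,Q\rangle.
\]
With \eqref{rbound} and \eqref{onedirection}, this yields
\begin{equation}\label{key}
|a(t)|\lesssim\|w(t)\|_{H^1}\lesssim|a'(t)|+\eps W\qtq{for all}t\geq0.
\end{equation}
Since $a(t)\to0$ as $t\to\infty$, the maximum of $|a|$ on $[0,\infty)$ is attained, either at $t=0$ or at a zero of $a'$. Using \eqref{initial} in the first case and \eqref{key} in the second, we get
\[
\sup_{t\geq0}|a(t)|\lesssim\eps W.
\]
By the mean value theorem, every interval $I_t$ with $t\geq0$ therefore contains a time $s$ at which $|a'(s)|\lesssim\eps W$. Lemma~\ref{L:flow}(a) and \eqref{key} now give
\[
\|w(t)\|_{H^1}\lesssim\|w(s)\|_{H^1}\lesssim\eps W.
\]
Taking the supremum over $t$, we arrive at $W\lesssim\eps W$.
\end{proof}

\section{Proof of the main results}\label{S:proofs}

It remains to assemble the propositions above.

\begin{proof}[Proof of Theorem~\ref{T1}] Let $Q^\pm$ be the radial trapped solution in $\Sigma^\pm$ given by Proposition~\ref{P:existence}. By Proposition~\ref{P:converge}, after a phase rotation it converges exponentially to $e^{it}Q$, its time reversal is not trapped, and $Q^+$ has finite variance. Applying Proposition~\ref{P:scatter} to the time reversal of the global solution $Q^-$, we see that $Q^-$ scatters as $t\to-\infty$. Applying Proposition~\ref{P:blowup} to the time reversal of $Q^+$, we see that $Q^+$ cannot exist for all negative times.
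\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}] Scaling multiplies $M$ by $\lambda^{-2s_c}$, and it multiplies $E$ and $K$ by $\lambda^{2(1-s_c)}$. By \eqref{threshold}, we may therefore assume that $u_0\in\Sigma$. The three cases then correspond to $\delta(u_0)<0$, $\delta(u_0)=0$, and $\delta(u_0)>0$.

In case i), suppose that $u$ fails to scatter in some time direction. Reversing time if necessary, Proposition~\ref{P:scatter} shows that $u$ is trapped. By Proposition~\ref{P:uniqueness}, it is $Q^-$ up to a phase and a time translation.

In case ii), Proposition~\ref{P:distance} gives $u_0=e^{i\theta}Q$, so that $u=e^{i(t+\theta)}Q$.

In case iii), suppose that the lifespan of $u$ is unbounded. Reversing time if necessary, Proposition~\ref{P:blowup} shows that $u$ is trapped. By Proposition~\ref{P:uniqueness}, it is $Q^+$ up to a phase and a time translation.
\end{proof}

\end{document}
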